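\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{A}[thm]{}

\newcommand{\EMP}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
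\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}

\title[Telescope conjecture for t-structures over commutative rings]{Telescope conjecture for t-structures over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Derived category; telescope conjecture; t-structure; non-noetherian ring; torsion pair; cosilting object.}
\subjclass[2020]{Primary 13D09. Secondary 13D30, 18G80.}

\begin{document}

\begin{abstract}
We characterize the commutative rings over which every homotopically smashing t-structure in the derived category is compactly generated. The criterion is a transfinite form of Krull's intersection theorem for perfect complexes. It applies to all rings with Gabriel dimension and to polynomial rings over them in any set of variables. We construct a local ring which satisfies the classical telescope conjecture but not its version for t-structures, and another which shows that torsion pairs in the module category do not decide the question either. We also prove that every cosilting object over a commutative noetherian ring is of cofinite type, without assuming pure-injectivity.
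\end{abstract}

\maketitle

\section{Introduction}

The telescope conjecture for a ring $R$ is the statement that every smashing subcategory of the derived category $\Der(R)$ is generated by perfect complexes. Neeman \cite{N} proved it for commutative noetherian rings, and Keller \cite{Ke} showed that it can fail for other commutative rings.

Among t-structures, the counterparts of smashing subcategories are the homotopically smashing t-structures of Saor\'{i}n, \v{S}\v{t}ov\'{i}\v{c}ek and Virili \cite{SSV}. Following \cite{HHZ}, we say that $R$ satisfies the semistable telescope conjecture, or (STC), if all such t-structures in $\Der(R)$ are compactly generated. For commutative $R$ they are then classified by filtrations of the spectrum, see \cite{AJS} and \cite{H1}. Hrbek and Nakamura \cite[Theorem 1.1]{HN} proved that commutative noetherian rings satisfy (STC). The question of which rings do was posed in \cite{BH} and, for derivators, in \cite[Question A.7]{HN}.

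The theorem of Hrbek and Nakamura has been carried over to noetherian schemes \cite{DS} and to some path algebras \cite{Sab}, \cite{HS}. Less is known about non-noetherian commutative rings. Hrbek, Hu and Zhu \cite{HHZ} showed that (STC) can be checked at maximal ideals, so it holds for locally noetherian rings. Hrbek and Sabatini \cite{HS} proved it for perfect rings. Bazzoni and Hrbek \cite{BH} settled the case of weak global dimension at most one, where (STC) is equivalent to the classical conjecture. For the classical conjecture, Hrbek \cite{H2} gave a general criterion in terms of residue fields and related it to adic separation.

We give a criterion for (STC) which is valid for all commutative rings. Let $(R,\mm,k)$ be a local ring, and let $\Mcal_0$ be the ideal of those morphisms $f$ between perfect complexes for which $H^i(f\Lo_R k)=0$ for all $i\geq 0$. For minimal complexes, this says that the matrices of $f$ in non-negative degrees have entries in $\mm$. Put $\Mcal_{\alpha+1}=\Mcal_\alpha^2$, take intersections at limit ordinals, and let $\Mcal_\infty$ be the eventual value. We call $R$ \EMP{t-separated} if $H^0(f)=0$ for all $f\in\Mcal_\infty$.

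\begin{thm}\label{T1}
The following are equivalent for a commutative ring $R$.
\begin{enumerate}
\item[(i)] Every homotopically smashing t-structure in $\Der(R)$ is compactly generated.
\item[(ii)] For each prime $\pp$, every homotopically smashing coaisle in $\Der(R)$ which contains the residue field $\kappa(\pp)$ contains all $R_\pp$-modules.
\item[(iii)] For each prime $\pp$, the ring $R_\pp$ is t-separated.
\end{enumerate}
\end{thm}

The criterion can be verified for large classes of rings. Call a commutative ring \EMP{semi-noetherian} if its primes satisfy the ascending chain condition and each non-zero module has an element with prime annihilator. These are the commutative rings with Gabriel dimension, and they include the noetherian and the perfect ones.

\begin{thm}\label{T2}
A commutative ring $R$ satisfies \emph{(STC)} in each of the following cases.
\begin{enumerate}
\item[(a)] For each prime $\pp$ and each finitely presented $R_\pp$-module $M$, we have $\bigcap_n\pp^nM=0$.
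\item[(b)] $R$ is an algebra over a semi-noetherian ring $\Lambda$, and all fibres $R\otimes_\Lambda\kappa(\pp)$ satisfy \emph{(STC)}.
\end{enumerate}
\end{thm}

Each part contains \cite[Theorem 1.1]{HN}: part (a) by Krull's intersection theorem, and part (b) by taking $R=\Lambda$. Neither flatness nor finiteness over $\Lambda$ is assumed. Examples are given in Corollary~\ref{C:examples}.

One would like to replace (iii) by a simpler condition, and there are two natural candidates. The first, suggested by \cite{BH} and \cite{H2}, is the classical telescope conjecture. The second is to test (i) only on the t-structures induced by torsion pairs of \EMP{finite type} in $\Mod R$, that is, torsion pairs whose torsion-free class is closed under direct limits. Both candidates fail, and neither implies the other.

\begin{thm}\label{T3}
There are countable commutative local rings $R_1$ and $R_2$ of Krull dimension zero, neither of which satisfies \emph{(STC)}, with the following properties.
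\begin{enumerate}
\item The only smashing subcategories of $\Der(R_1)$ are $0$ and $\Der(R_1)$, while $\Mod R_1$ has a non-trivial torsion pair of finite type.
\item The only torsion pairs of finite type in $\Mod R_2$ are the two trivial ones, while $\Der(R_2)$ has a smashing subcategory which is not compactly generated.
\end{enumerate}
\end{thm}

In particular, (STC) is strictly stronger than the telescope conjecture for commutative rings. We do not know whether the two candidates together imply (STC).

Over noetherian rings, the hypothesis on the t-structure can be weakened as well. A homotopically smashing coaisle is always a left orthogonal class, by \cite{SS} and \cite{LV}, and this property turns out to be enough.

\begin{thm}\label{T4}
Let $R$ be a commutative noetherian ring and $(\Ucal,\Vcal)$ a t-structure in $\Der(R)$ such that $\Vcal=\{Y\mid \Hom(Y,\Wcal)=0\}$ for some class of objects $\Wcal$. Then $(\Ucal,\Vcal)$ is compactly generated.
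\end{thm}

This removes pure-injectivity from the hypotheses of \cite[Corollary 2.14]{HN}. For these rings, it answers the question whether every cosilting object is pure-injective, recorded as open in \cite{V}. The case of bounded cosilting complexes is due to Marks and Vit\'{o}ria \cite{MV}.

The proof in \cite{HN} rests on the structure of injective modules and on depth theory for unbounded complexes over noetherian rings. We work instead with ideals of morphisms between compact objects, a method due to Krause \cite{Kr} and adapted to t-structures in \cite{SS}. Condition (ii) and the use of separation in Theorem~\ref{T2}(a) are modelled on the stable results of \cite{H2}. A reduction to fibres over a noetherian base appears for quiver representations in \cite{Sab} and \cite{HS}.

Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S:main}, and Theorem~\ref{T3} in Section~\ref{S:ex}. Theorem~\ref{T4} needs different methods and is proved in the appendix.

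\medskip
\noindent{\bf Convention.} From here on, rings and algebras are commutative and subcategories are full. Modules are identified with complexes concentrated in degree zero.

\section{Homotopically smashing t-structures over commutative rings}\label{S:main}

We use the conventions of \cite{HN}. A \EMP{t-structure} in $\Der(R)$ is a pair $(\Ucal,\Vcal)$ of subcategories, the \EMP{aisle} and the \EMP{coaisle}, such that $\Hom(\Ucal,\Vcal)=0$, $\Ucal[1]\subseteq\Ucal$, and each object $X$ fits into a triangle $U\to X\to V\to U[1]$ with $U\in\Ucal$ and $V\in\Vcal$. We write $\Der^c(R)$ for the subcategory of compact objects, which are the perfect complexes. The t-structure is \EMP{compactly generated} if $\Vcal$ is the right orthogonal of a set of compact objects. The t-structure and its coaisle are \EMP{homotopically smashing} if $\Vcal$ is closed under direct limits of complexes, see \cite[Fact 2.1]{HN}. In that case $\Vcal$ is closed under localizations and transfinite extensions.

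\begin{fact}\label{F}
Let $(\Ucal,\Vcal)$ be a t-structure in $\Der(R)$, for any commutative ring $R$.
\begin{enumerate}
\item $\Ucal$ is closed under direct limits of complexes, see \cite[A.3]{HN}.
\item For each module $M$ we have $M\Lo_R\Ucal\subseteq\Ucal$ and $\RHom_R(M,\Vcal)\subseteq\Vcal$, see \cite[Proposition 2.2]{H1}.
\item Each object $\kappa(\pp)[n]$ belongs to $\Ucal$ or to $\Vcal$, see \cite[Corollary 2.7]{HN}.
\end{enumerate}
\end{fact}

For an ideal $\Jcal$ of morphisms in $\Der^c(R)$, put
$$\Jcal^\perp=\{Y\in\Der(R)\mid \Hom(f,Y)=0\text{ for all }f\in\Jcal\}.$$
The ideal is \EMP{idempotent} if each of its elements is a composite of two of its elements. The next lemma is essentially contained in \cite[\S 8]{SS}.

\begin{lem}\label{L:ideal}
Let $(\Ucal,\Vcal)$ be a homotopically smashing t-structure in $\Der(R)$, and let $\Ical$ be the ideal of morphisms in $\Der^c(R)$ which factor through an object of $\Ucal$.
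\begin{enumerate}
\item Each morphism $C\to X$ with $C$ compact and $X\in\Ucal$ factors as $C\xrightarrow{f}C'\to X$ with $f\in\Ical$.
\item $\Ical$ is idempotent and $\Vcal=\Ical^\perp$.
\end{enumerate}
Conversely, if $\Jcal$ is an idempotent ideal with $\Jcal[1]\subseteq\Jcal$, then $\Jcal^\perp$ is a homotopically smashing coaisle.
\end{lem}

\begin{proof}
(1) Represent $X$ as a direct limit of perfect complexes $X_i$. A t-structure lifts objectwise to coherent diagrams \cite[Theorem A]{SSV}. Hence there is a triangle of direct systems whose terms $U_i\to X_i\to V_i$ are the approximation triangles. Its direct limit is the approximation triangle of $X$, so $\varinjlim V_i=0$. By compactness, $C\to X$ lifts to some $f\colon C\to X_i$ whose composite with $X_i\to V_i$ is zero. Then $f$ factors through $U_i$.

(2) Idempotence follows from (1), and $\Vcal\subseteq\Ical^\perp$ is clear. Let $Y\in\Ical^\perp$ have the approximation triangle $V[-1]\to U\to Y\to V$. Factor a given morphism from a compact object to $U$ as $C\xrightarrow{f}C'\xrightarrow{g}U$ with $f\in\Ical$. By (1) applied to $g$, the composite $C'\to Y$ is zero. So $g$ lifts to $V[-1]\in\Vcal$, and $gf=0$. It follows that $U=0$.

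For the converse, $\Jcal^\perp$ is a definable subcategory closed under $[-1]$ and direct limits. It is closed under extensions because $\Jcal$ is idempotent. Such a subcategory is a coaisle by \cite[Proposition 4.5]{AMV}.
\end{proof}

We call $\Ical$ the \EMP{ideal of the t-structure}. Given a ring homomorphism $R\to S$, the objects of $\Der(S)$ which lie in $\Vcal$ form a homotopically smashing coaisle, the \EMP{restriction} of $\Vcal$ to $S$. This follows by applying the last part of the lemma to the ideal generated by $\Ical\Lo_RS$.

\smallskip
\emph{In the next lemma, $(\Ucal,\Vcal)$ is any homotopically smashing t-structure in $\Der(R)$, and $\Ucal_0\subseteq\Ucal$ denotes the aisle generated by the compact objects of $\Ucal$.}

\begin{lem}\label{L:aisle}
Let $\fa$ be an ideal of $R$ such that $\kappa(\pp)\in\Ucal$ for all primes $\pp\supseteq\fa$. Then every $R/\fa$-module belongs to $\Ucal_0$.
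\end{lem}

\begin{proof}
If the projection $R\to R/\fb$ factors through some $X\in\Ucal$, then $R/\fb$ is a retract of $X\Lo_RR/\fb$, and so $R/\fb\in\Ucal$. Hence the set of ideals $\fb$ with $R/\fb\in\Ucal$ is closed upwards. Each of its members contains a finitely generated member. Indeed, factor the projection as $R\xrightarrow{f}C\to R/\fb$ with $f\in\Ical$. By compactness, the second map lifts to $R/\fb'$ for a finitely generated $\fb'\subseteq\fb$, and for large enough $\fb'$ the composite $R\to R/\fb'$ is the projection.

Suppose that $R/\fa\notin\Ucal$. By the above, Zorn's Lemma gives an ideal $\pp\supseteq\fa$ maximal with $R/\pp\notin\Ucal$. For $g\notin\pp$, the last term of
$$0\to R/(\pp:g)\xrightarrow{g}R/\pp\to R/(\pp+gR)\to0$$
is in $\Ucal$, so the first is not. Thus $(\pp:g)=\pp$, and $\pp$ is prime. Let $Y\in\Vcal$. The same sequence shows that $\Hom(R/\pp,Y)$ is a torsion-free $R/\pp$-module. On the other hand, $\RHom_R(R/\pp,Y)_\pp$ is a complex of $\kappa(\pp)$-vector spaces lying in $\Vcal$. Its zeroth cohomology vanishes since $\kappa(\pp)\in\Ucal$. So $\Hom(R/\pp,Y)$ is also torsion, and therefore zero. This gives $R/\pp\in\Ucal$, a contradiction.

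We conclude that $R/\fb\in\Ucal$ for a finitely generated ideal $\fb\subseteq\fa$. Each $R/\fb$-module $N$ is a retract of $N\Lo_RR/\fb$, and so it lies in $\Ucal$. The Koszul complex $K$ on generators of $\fb$, placed in degrees $\leq0$, has cohomology killed by $\fb$. Hence $K\in\Ucal$, and then $K\in\Ucal_0$. Finally, $N$ is a direct summand of $N\otimes_RK\in\Ucal_0$.
\end{proof}

\begin{lem}\label{L:local}
A local ring $(R,\mm,k)$ is t-separated if and only if every homotopically smashing coaisle in $\Der(R)$ which contains $k$ contains all $R$-modules.
\end{lem}

\begin{proof}
The ideal $\Mcal_0$ consists of the morphisms $f$ with $\Hom(f,k[-i])=0$ for all $i\geq0$, and $\Mcal_\infty$ is the largest idempotent ideal contained in it. In particular, $\Mcal_\infty[1]\subseteq\Mcal_\infty$.

Let $R$ be t-separated, and let $(\Ucal,\Vcal)$ be homotopically smashing with $k\in\Vcal$. Its ideal $\Ical$ lies in $\Mcal_\infty$, so each element of $\Ical$ with source $R$ is zero. Lemma~\ref{L:ideal}(1) gives $H^0(\Ucal)=0$. Hence $\Ucal\subseteq\Der^{<0}$, and $\Vcal$ contains all modules.

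Conversely, $\Mcal_\infty^\perp$ is a homotopically smashing coaisle containing $k$. If it contains an injective cogenerator $E$, then $\Hom_R(H^0(f),E)=0$ for all $f\in\Mcal_\infty$, and so $H^0(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i)$\Rightarrow$(ii). Let $\kappa(\pp)\in\Vcal$, and let $C\in\Ucal$ be compact. Then $H^i(C\Lo_R\kappa(\pp))=0$ for $i\geq0$. So the minimal complex representing $C_\pp$ lies in negative degrees, and $\Hom(C,N)=0$ for all $R_\pp$-modules $N$.

(ii)$\Leftrightarrow$(iii). A homotopically smashing coaisle in $\Der(R)$ restricts to one in $\Der(R_\pp)$. A homotopically smashing coaisle in $\Der(R_\pp)$ is also one in $\Der(R)$, because $\Der(R_\pp)$ is a reflective triangulated subcategory of $\Der(R)$ closed under direct limits; compare \cite[Lemma 4.4]{HHZ}. Now apply Lemma~\ref{L:local}.

(ii)$\Rightarrow$(i). Let $(\Ucal,\Vcal)$ be homotopically smashing with ideal $\Ical$, and let $(\Ucal_0,\Vcal_0)$ be the t-structure generated by the compact objects of $\Ucal$. Take $X\in\Ucal$, an element $x\in H^n(X)$, and a prime $\pp\supseteq\Ann(x)$. There is a non-zero morphism $X\to E(\kappa(\pp))[-n]$, where $E(-)$ is the injective envelope. By (ii), applied to a shift of $\Vcal$, we have $\kappa(\pp)[-n]\notin\Vcal$. So $\kappa(\pp)[-n]\in\Ucal$ by Fact~\ref{F}(3). By Lemma~\ref{L:aisle}, $N[-n]\in\Ucal_0$ for each $R/\Ann(x)$-module $N$.

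As $\Ucal_0$ is closed under extensions and direct limits, we obtain first $H^n(X)[-n]\in\Ucal_0$ for all $n$, and then $\tau^{\geq a}X\in\Ucal_0$ for all $a\in\Z$. An element of $\Ical$ has the form $C\to X\to C'$ with $X\in\Ucal$. Since $C'$ is bounded, it factors through some $\tau^{\geq a}X$. Therefore $\Vcal_0\subseteq\Ical^\perp=\Vcal$. The opposite inclusion is clear.
\end{proof}

We turn to Theorem~\ref{T2}. Given a homotopically smashing coaisle $\Vcal$ in $\Der(R)$, we call an $R$-algebra $S$ \EMP{good} if all $S$-modules belong to $\Vcal$.

\begin{lem}\label{L:good}
A product of good algebras is good. If $S\to S'$ is a homomorphism of $R$-algebras which is a pure monomorphism of $S$-modules, and $S'$ is good, then $S$ is good.
\end{lem}

\begin{proof}
A finitely presented module over $\prod_iS_i$ is a product of $S_i$-modules, and every module is a direct limit of finitely presented ones. This proves the first claim. For the second, each $S$-module $N$ is a pure submodule of $N'=N\otimes_SS'$. A pure exact sequence is a direct limit of split ones, so $\Hom(C,N)\to\Hom(C,N')$ is injective for compact $C$. Since $\Vcal=\Ical^\perp$, we get $N\in\Vcal$.
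\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Both hypotheses pass to localizations of $R$; for (b) this follows from Theorem~\ref{T1}(iii). By Theorem~\ref{T1} and Lemma~\ref{L:local}, we may assume that $(R,\mm,k)$ is local and that $\Vcal$ is a homotopically smashing coaisle containing $k$. We have to show that $R$ is good.

(a) Each $R/\mm^n$ is good, as $\Vcal$ is closed under coproducts and extensions. For finitely presented $M$, the map $M\to M\otimes_R\prod_nR/\mm^n=\prod_nM/\mm^nM$ is injective by hypothesis. So $R\to\prod_nR/\mm^n$ is pure, and Lemma~\ref{L:good} applies.

(b) Every non-zero $R$-module has a non-zero $R$-submodule killed by one of its associated primes over $\Lambda$. Hence every $R$-module is a transfinite extension of modules over the rings $R/\pp R$, with $\pp$ prime in $\Lambda$. It suffices to show that these rings are good. Otherwise, choose $\pp$ maximal such that $R/\pp R$ is not good. By the same filtration argument, $\Vcal$ contains every $R/\pp R$-module which is torsion over $\Lambda/\pp$.

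Put $F=R\otimes_\Lambda\kappa(\pp)$, and let $\qq$ be a prime of $R$ which comes from a maximal ideal of $F$. We claim that $\kappa(\qq)\in\Vcal$. The local domain $T=R/\qq$ contains $\Lambda/\pp$ and satisfies $T\otimes_\Lambda\kappa(\pp)=\kappa(\qq)$. If all elements of $\Lambda\setminus\pp$ are units in $T$, then $T$ is a field and $\kappa(\qq)=k$. Otherwise
$$S=\prod_{g\in\Lambda\setminus\pp}T/gT$$
is a non-zero good algebra. No $g\in\Lambda\setminus\pp$ vanishes in $S$, because either $g$ is a unit in $T$ or $g\notin g^2T$. So $S\otimes_\Lambda\kappa(\pp)$ is a non-zero $\kappa(\qq)$-vector space in $\Vcal$, which proves the claim.

By Theorem~\ref{T1}(ii) for the restriction of $\Vcal$ to $F$, each localization of $F$ at a maximal ideal is good. The map from $F$ to their product is pure, so $F$ is good. For an $R/\pp R$-module $N$, the target, kernel and cokernel of $N\to N\otimes_\Lambda\kappa(\pp)$ therefore lie in $\Vcal$. As $\Vcal$ is closed under cocones and extensions, $N\in\Vcal$. This contradicts the choice of $\pp$.
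\end{proof}

\begin{cor}\label{C:examples}
Let $\Lambda$ be a semi-noetherian ring, for instance a noetherian ring or a valuation domain without non-zero idempotent primes. Then \emph{(STC)} holds for:
\begin{enumerate}
\item every $\Lambda$-algebra with noetherian fibres, such as a finitely generated one;
\item the polynomial ring over $\Lambda$ in any set of variables;
\item every ring $\Lambda[x_i\mid i\in I]/(x_i^{n_i})$, and the divided power algebra $\Lambda\langle x\rangle$.
\end{enumerate}
\end{cor}

\begin{proof}
In a valuation domain as stated, each $\pp\Lambda_\pp$ is principal. So each prime is the radical of a principal ideal, which gives the chain condition. In a non-zero module, choose $x\neq0$ with $\pp=\sqrt{\Ann(x)}$ maximal. Then $\Lambda x$ embeds in $(\Lambda x)_\pp$, which is killed by a power of $\pp$. Hence $\Lambda x$ has an element with annihilator $\pp$, and $\Lambda$ is semi-noetherian.

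By Theorem~\ref{T2}, it remains to check (a) for the fibres. This is clear in (1).

In (2), a local ring of a fibre is a directed union of noetherian local rings $(R_i,\mm_i)$ along flat local maps with regular closed fibres. Let $\underline y\subseteq R_j$ lift a regular system of parameters of $R_j/\mm_iR_j$. Then $R_j/(\underline y)$ is faithfully flat over $R_i$ by \cite[Corollary to Theorem 22.5]{Ma}, and its maximal ideal is generated by $\mm_i$. So an element of a finitely generated $R_i$-module $M$ outside $\mm_i^nM$ stays outside $\mm_j^n(M\otimes_{R_i}R_j)$ for all $j\geq i$. Krull's theorem over $R_i$ now gives (a).

In (3), a fibre is either noetherian or of the form $k[x_i\mid i\in I]/(x_i^{n_i})$. A finitely presented module over the latter ring, together with a given element, is defined over an artinian subalgebra onto which the ring retracts. This gives (a).
\end{proof}

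\section{Smashing subcategories and torsion pairs over zero-dimensional rings}\label{S:ex}

Both rings of Theorem~\ref{T3} come from one construction. It converts a phenomenon relative to a ring homomorphism $A\to A'$ into the same phenomenon relative to the residue field of a zero-dimensional local ring. As in Keller's example \cite{Ke}, the failure of compact generation is caused by morphisms which can be factored indefinitely.

Fix a finite field $k$, and let $\TT$ be the set of dyadic rationals in $[0,1]$. A \EMP{dyadic interval} of level $n$ is an interval $[j2^{-n},(j+1)2^{-n}]\subseteq[0,1]$. Let $\Delta$ be either $\Z$ or $\{0\}$. A chain map $g$ is \EMP{$\Delta$-null} if there is a map $h$ of degree $-1$, called a homotopy, with $g=dh+hd$ in all degrees belonging to $\Delta$. For complexes of free modules in degrees $-1$ and $0$, being $\{0\}$-null means that $H^0(g)=0$.

A \EMP{system} over a ring consists of bounded complexes $P_t$ of finitely generated free modules, for $t\in\TT$, and chain maps $f_{st}\colon P_s\to P_t$, for all dyadic intervals $[s,t]$. Consider the differences $f_{su}-f_{tu}f_{st}$, where $t$ is the midpoint of a dyadic interval $[s,u]$. The system is \EMP{strict} if they are all zero, and \EMP{$\Delta$-commutative} if they are all $\Delta$-null.

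We write $\fp R$ for the category of finitely presented modules. For an ideal $\Jcal$ of $\Der^c(R)$ or of $\fp R$ and an $R$-algebra $S$, the notation $\Jcal\otimes S=0$ means that all elements of $\Jcal$ vanish after base change to $S$. The base change is derived in the first case and ordinary in the second.

\begin{prop}\label{P:transfer}
Let $A\to A'$ be a homomorphism of $k$-algebras. Suppose that $A$ carries a strict system such that each $f_{st}$ is $\Delta$-null over $A'$, while $f_{01}$ is not $\{0\}$-null over $A$. Then there are a $k$-algebra $W$, a countable local $k$-algebra $(R,\mm,k)$ with $\mm$ nil, and a homomorphism $R\to B$ with the following properties, where $B=A\otimes_kW$ and $B'=A'\otimes_kW$.
\begin{enumerate}
\item $R$ carries a $\Delta$-commutative system with all matrix entries in $\mm$, in which $f_{01}$ is not $\{0\}$-null.
\item Let $\Jcal$ be an idempotent ideal of $\Der^c(R)$ or of $\fp R$ with $\Jcal\otimes k=0$. Then $\Jcal\otimes B'=0$. If also $\Jcal\otimes B=0$, then $\Jcal=0$.
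\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: making the entries nilpotent.} Choose $m_t\geq1$ such that $P_t$ lies in degrees $[-m_t,m_t]$. Let $W$ have as a basis the formal monomials $\prod_{t\in\TT}\varepsilon_t^{\nu_t}$ with $0\leq\nu_t\leq2m_t$, where infinitely many $\nu_t$ may be non-zero. Monomials are multiplied by adding exponents, and the product is zero if some bound is exceeded. Each monomial other than $1$ is nilpotent.

Over $B$, multiply the differential of $P_t$ by $\varepsilon_t$. Multiply each component $P_s^i\to P_t^j$ of $f_{st}$, and of its homotopy over $A'$, by
$$\varepsilon_s^{m_s-i}\,\varepsilon_t^{m_t+j}\prod_{s<r<t}\varepsilon_r^{2m_r}.$$
In each chain map, strictness or homotopy equation, all terms acquire the same factor. So we obtain a strict system over $B$ with nilpotent entries, whose maps are $\Delta$-null over $B'$ by homotopies with nilpotent entries. The new $f_{01}^0$ is the old one times a basis monomial. Comparing coefficients of this monomial shows that the new $f_{01}$ is not $\{0\}$-null over $B$.

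\emph{Step 2: adjoining solutions.} We construct a sequence of commutative squares of $k$-algebras
$$\begin{array}{ccc}Q_n&\longrightarrow&S_n\\ \downarrow&&\downarrow\\ B&\longrightarrow&B'\end{array}$$
in which $Q_n$ and $S_n$ are finite local rings with residue field $k$, starting from $Q_0=S_0=k$. Each step has the following form. We are given finite systems of polynomial equations $E(\underline y)$ and $E'(\underline y,\underline z)$ over $Q_n$ such that:
\begin{itemize}
\item $E$ has a nilpotent solution in $B$, whose image extends to a nilpotent solution of $E'$ in $B'$;
\item $E\cup E'$ has a nilpotent solution in $S_n$.
\end{itemize}
For $N$ exceeding all the orders of nilpotence involved, put
$$Q_{n+1}=Q_n[\underline y]/(E,y_i^N),\qquad S_{n+1}=S_n[\underline y,\underline z]/(E,E',y_i^N,z_j^N).$$
The first condition provides the next square. The second provides an algebra retraction of $S_n\to S_{n+1}$.

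In the first step, $\underline y$ consists of the entries of $d_0$, $d_1$ and $f_{01}$, and $E$ says that these define two complexes and a chain map. The variables $\underline z$ are the entries of a map $h_{01}$, and $E'$ says that $f_{01}$ is $\Delta$-null by $h_{01}$. Step 1 gives the solutions in $B$ and $B'$, and zero is a solution in $k$. The later steps are of two kinds.

\emph{Subdivision.} Suppose that $f_{su}$ has been defined over $Q_n$, and its homotopy $h_{su}$ over $S_n$. Let $t$ be the midpoint of $[s,u]$. Take for $\underline y$ the entries of $d_t$, $f_{st}$, $f_{tu}$ and of a map $H\colon P_s\to P_u$ of degree $-1$. The system $E$ says that $d_t^2=0$, that $f_{st}$ and $f_{tu}$ are chain maps, and that
$$f_{su}-f_{tu}f_{st}=d_uH+Hd_s\quad\text{in the degrees belonging to }\Delta.$$
Take for $\underline z$ the entries of maps $h_{st}$ and $h_{tu}$, and let $E'$ say that they make $f_{st}$ and $f_{tu}$ $\Delta$-null. Step 1 gives solutions in $B$ and $B'$ with $H=0$. In $S_n$, put $H=h_{su}$ and set all other variables to zero.

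\emph{Linear equations.} Here $E$ is a finite system of linear equations over some $Q_m$, $m\leq n$, which has nilpotent solutions both in $B$ and in $S_m$. The system $E'$ is empty.

Each stage creates countably many tasks. So we can arrange that every dyadic interval is subdivided once, and that every such linear system is eventually solved. Put $R=\varinjlim Q_n$. This is a countable local ring with nil maximal ideal and residue field $k$. The system constructed over $R$ maps to that of Step 1, which proves (1).

\emph{Step 3: proof of \emph{(2)}.} The retractions give homomorphisms $\varphi_n\colon R\to\varinjlim_jS_j\to S_n$ which extend $Q_n\to S_n$. Represent objects by minimal complexes or by minimal presentations, and morphisms by chain maps. Put $\Delta'=\Z$ in the case of $\Der^c(R)$, and $\Delta'=\{0\}$ in the case of $\fp R$. A morphism vanishes over an $R$-algebra if and only if its representative is $\Delta'$-null there.

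The representatives of elements of $\Jcal$ have entries in $\mm$ in the degrees belonging to $\Delta'$. As $\Jcal=\Jcal^N$, they can be chosen with these entries in $\mm^N$, for any given $N$. Hence $\Jcal$ vanishes after base change along each $\varphi_n$. Any representative $g$ of an element of $\Jcal$ is defined over some $Q_n$. It is then $\Delta'$-null over $S_n$, and therefore over $B'$.

Assume now that $\Jcal\otimes B=0$. Represent an element of $\Jcal$ by $g_2g_1$, where $g_1$ and $g_2$ represent elements of $\Jcal$ and are defined over $Q_n$. The map $g_2$ is $\Delta'$-null over $B$ and over $S_n$. Composing the homotopies with $g_1$ gives homotopies for $g_2g_1$ with nilpotent entries. The linear system expressing that $g_2g_1$ is $\Delta'$-null was therefore solved at some stage. So $\Jcal=0$.
\end{proof}

A torsion pair $(\Tcal,\Fcal)$ in $\Mod R$ induces the Happel--Reiten--Smal\o{} t-structure
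$$\bigl(\{X\in\Der^{\leq0}\mid H^0(X)\in\Tcal\},\ \{Y\in\Der^{\geq0}\mid H^0(Y)\in\Fcal\}\bigr),$$
which is homotopically smashing if the pair is of finite type. The smashing subcategories are the aisles of the homotopically smashing t-structures which are closed under all shifts, see \cite[A.5]{HN}.

For the first example, $A'$ is a monomial version of the two charts of the blow-up of a plane.

\begin{proof}[Proof of Theorem~\ref{T3}(1)]
Let $\Gamma$ be the free abelian group on symbols $\gamma_t$, $t\in\TT$, ordered by the sign of the non-zero coefficient with the largest index. Then $\gamma_t>2\gamma_s>0$ for $s<t$. Let $A_{12}$ be the $k$-algebra spanned by the monomials $x^\alpha y^\beta$ with $\alpha,\beta\in\Gamma$ and $\alpha+\beta\geq0$. Let $A_1$ and $A_2$ be the subalgebras given by $\beta\geq0$ and by $\alpha\geq0$, respectively. Put $A=A_1\cap A_2$ and $A'=A_1\times A_2$. There is an exact sequence of $A$-modules
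\begin{equation}\label{E}\tag{$*$}
0\to A\to A'\to A_{12}\to0.
\end{equation}

Let $P_t$ be the complex $A^2\to A$ in degrees $-1$ and $0$ with differential $(x^{\gamma_t},y^{\gamma_t})$. With $\delta=\gamma_t-\gamma_s$, put
$$f_{st}^0=(xy)^\delta,\qquad f_{st}^{-1}=\operatorname{diag}(y^\delta,x^\delta).$$
This is a strict system. Since $\delta>\gamma_s$, we have $(xy)^\delta=x^{\gamma_t}\cdot x^{-\gamma_s}y^\delta\in x^{\gamma_t}A_1$, and likewise $(xy)^\delta\in y^{\gamma_t}A_2$. So $f_{st}$ is $\{0\}$-null over $A'$. However, $(xy)^{\gamma_1-\gamma_0}\notin(x^{\gamma_1},y^{\gamma_1})A$. Let $R=R_1$ be the ring given by Proposition~\ref{P:transfer} for $\Delta=\{0\}$.

Consider the system over $R$, and let $\Fcal$ be the class of modules $N$ such that $\Hom_R(H^0(f_{st}),N)=0$ for all dyadic intervals. It is closed under submodules, products and direct limits. It is closed under extensions because $H^0(f_{su})=H^0(f_{tu})H^0(f_{st})$. It contains $k$ but not $H^0(P_1)$. So $\Fcal$ belongs to a non-trivial torsion pair of finite type, and the induced t-structure violates Theorem~\ref{T1}(ii).

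Now let $\Ucal$ be a smashing subcategory of $\Der(R)$, with coaisle $\Vcal$ and ideal $\Ical$. If $k\in\Ucal$, then $R\in\Ucal$ by Lemma~\ref{L:aisle}, and $\Ucal=\Der(R)$. Otherwise all shifts of $k$ lie in $\Vcal$. Then $\Ical\otimes k=0$, and so $\Ical\otimes B'=0$. As $B''=A_{12}\otimes_kW$ is a $B'$-algebra, also $\Ical\otimes B''=0$.

By \eqref{E}, there is a triangle $B''[-1]\to B\to B'\to B''$. Let $C_0\xrightarrow{g_1}C_1\xrightarrow{g_2}C_2$ be base changes to $B$ of elements of $\Ical$. Since $g_1$ vanishes over $B'$, it factors through $C_1\Lo_BB''[-1]\to C_1$. Since $g_2$ vanishes over $B''$, its composite with the latter map is zero. Thus $g_2g_1=0$, and $\Ical\otimes B=0$ by idempotence. Proposition~\ref{P:transfer}(2) gives $\Ical=0$, that is, $\Ucal=0$.
\end{proof}

The second example uses complexes of unbounded length. For $t\in\TT$, let $\ell_t$ be the least $n\geq0$ with $2^nt\in\Z$. Let $x_t$ be a sequence of $2\ell_t$ indeterminates, and let $P_t$ be the Koszul complex on $x_t$, placed in degrees $[-\ell_t,\ell_t]$. For a dyadic interval $I=[s,u]$, put
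$$\Lambda_I=k[x_s,x_u],\qquad C_I=k[x_t\mid s<t<u].$$
Let $A_I$ be the algebra over $O=\Lambda_I\otimes_kC_I$ generated by the entries of maps $f_J\colon P_a\to P_b$, for all dyadic $J=[a,b]\subseteq I$. The relations are that the $f_J$ are chain maps, that they compose strictly, and that the product of any two entries of the same $f_J$ is zero.

The entries of the universal chain map $P_a\to P_b$ generate the $O$-module
$$L_J=H^0(G_J),\qquad G_J=\sigma^{\leq0}(P_a\otimes_OP_b^*),$$
where $\sigma^{\leq0}$ is the brutal truncation and $(-)^*$ is the $O$-dual. Hence
$$A_I=\varinjlim_m\ \bigotimes_J(O\ltimes L_J)=\varinjlim_m\ \bigoplus_E\bigotimes_{J\in E}L_J.$$
Here $J$ runs through the subintervals of $I$ of level $m$, and $E$ through the sets of such subintervals. The summands for which $E$ covers $I$ define an ideal $\fc_I$ of $A_I$, which contains the entries of $f_I$. If $\ff_I$ is the ideal generated by the entries of all the $f_J$, then $\ff_I\fc_I=0$.

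\begin{lem}\label{L:torsionfree}
For every $\Lambda_I$-module $N$, the $C_I$-module $N\otimes_{\Lambda_I}A_I/\fc_I$ is torsion-free.
\end{lem}

\begin{proof}
It suffices to treat $N\otimes_{\Lambda_I}\bigotimes_{J\in E}L_J$, where $E$ is a set of intervals of level $m$ which does not cover $I$. The variables $x_t$ with $\ell_t>m$ enter only through a polynomial extension. So we may replace $C_I$ by the polynomial ring $C$ on the finitely many remaining variables. Our module is then $H^0(G)$ for
$$G=N\otimes_{\Lambda_I}\bigotimes_{J\in E}G_J,$$
which is a bounded complex of free $C$-modules.

Let $\qq\neq0$ be a prime of $C$, and let $Z$ be the set of $t\in(s,u)$ with $\ell_t\leq m$ and $x_t\subseteq\qq$. Then $\hgt\qq\geq\sum_{t\in Z}2\ell_t$. If $J$ has an endpoint $t\notin Z\cup\{s,u\}$, then $P_t$ becomes contractible over $\kappa(\qq)$. In that case $G_J\otimes_C\kappa(\qq)$ is homotopy equivalent to a projective $\Lambda_I\otimes_k\kappa(\qq)$-module in degree zero. Let $E'$ consist of the other intervals in $E$. It follows that $G\otimes_C\kappa(\qq)$ has no cohomology in degrees below $-\lambda$, where
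$$\lambda=\sum_{[a,b]\in E'}(\ell_a+\ell_b).$$

We claim that $\lambda<\hgt\qq$. This is clear if $E'$ is empty. Otherwise, a connected component $[a,b]$ of $\bigcup E'$ contributes $\ell_a+\ell_b+\sum_{t\in Z\cap(a,b)}2\ell_t$ to $\lambda$. As $[a,b]\neq I$, at least one of $a$ and $b$ is in $Z$. Moreover, $\ell_t>\max(\ell_s,\ell_u)$ for all $t\in Z$. So the contribution is less than $\sum_{t\in Z\cap[a,b]}2\ell_t$, and the claim follows by summing.

Since $C_\qq$ is regular,
$$\RHom_{C_\qq}(\kappa(\qq),G_\qq)\simeq(G\otimes_C\kappa(\qq))[-\hgt\qq],$$
and this complex has cohomology only in positive degrees. Hence, in degrees $\leq0$, the minimal injective resolution of $G$ consists of vector spaces over the fraction field of $C$. The cokernel of its differential into degree zero is such a vector space too, and it contains $H^0(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(2)]
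Put $A=A_{[0,1]}$, with its strict system. Here $P_0=P_1=A$, and $f_{01}\neq0$. Indeed, modulo all $x_t$, each $L_J$ has the entries of $f_J$ as a basis, and at each level $f_{01}$ is a non-empty sum of distinct basis elements of $\bigotimes_JL_J$.

Fix a level $n$. For each interval $I$ of level $n$, either divide $A$ by $\ff_I$ or invert the non-zero elements of $C_I$. Over the resulting algebra, each $f_J$ is null-homotopic, as it is zero or factors through a contractible $P_t$. Let $A'$ be the product of these algebras over all $n$ and all choices. Let $R=R_2$ be the ring given by Proposition~\ref{P:transfer} for $\Delta=\Z$.

The shifts of the maps $f_{st}$ over $R$ generate an idempotent ideal $\Jcal$ of $\Der^c(R)$. By Lemma~\ref{L:ideal}, $\Jcal^\perp$ is the coaisle of a smashing subcategory. It contains $k$ but not $P_1=R$. By the proof of (i)$\Rightarrow$(ii) in Theorem~\ref{T1}, this t-structure is not compactly generated.

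Now let $(\Tcal,\Fcal)$ be a torsion pair of finite type in $\Mod R$, with torsion radical $\mathsf t$. If $k\in\Tcal$, then Lemma~\ref{L:aisle} for the induced t-structure gives $\Tcal=\Mod R$. Otherwise $k\in\Fcal$. Let $\Jcal'$ be the ideal of maps $M\to M'$ in $\fp R$ with image in $\mathsf t(M')$. Then $\Jcal'\otimes k=0$. To see that $\Jcal'$ is idempotent, write $\mathsf t(M')=\varinjlim N_i$ with $N_i\in\fp R$. As $\mathsf t$ commutes with direct limits, a map $M\to\mathsf t(M')$ factors through some $\mathsf t(N_i)\subseteq N_i$. So $\Jcal'\otimes B'=0$ by Proposition~\ref{P:transfer}(2).

Let $\Gcal$ be the class of $B$-modules $N$ with $\Hom_R(g,N)=0$ for all $g\in\Jcal'$. It contains the $B'$-modules, and it is closed under submodules and extensions. We show that it contains each finitely presented $B$-module $M$. Choose $n$ such that a presentation of $M$ involves only $W$, the $x_t$ with $\ell_t\leq n$, and the entries of the $f_I$ of level $n$.

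For $I$ of level $n$, we have $B=B^I\otimes_{\Lambda_I}A_I$, where the $\Lambda_I$-algebra $B^I$ is given by $W$ and the generators and relations belonging to the other intervals of level $n$. The entries of $f_I$ lie in $\fc_I$. Hence $M/\fc_IM\simeq N\otimes_{\Lambda_I}A_I/\fc_I$ for a $B^I$-module $N$. By Lemma~\ref{L:torsionfree}, the $C_I$-torsion submodule of $M$ lies in $\fc_IM$, and so it is killed by $\ff_I$. This last property passes to submodules and localizations of $M$.

For any $I$, the module $M$ lies in $\Gcal$ as soon as both its $C_I$-torsion submodule and its localization at $C_I\setminus\{0\}$ do. Make this reduction successively for the $2^n$ intervals of level $n$. We are left with modules on which, for each $I$, either $\ff_I$ acts as zero or $C_I\setminus\{0\}$ acts invertibly. These are $B'$-modules, so $M\in\Gcal$.

In particular, $M'\otimes_RB\in\Gcal$ for all $M'\in\fp R$, which gives $\Jcal'\otimes B=0$. By Proposition~\ref{P:transfer}(2), $\Jcal'=0$. Thus $\Fcal$ contains $\fp R$, and $\Fcal=\Mod R$.
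\end{proof}

\appendix
\section{Cosilting t-structures over commutative noetherian rings}

\begin{A}{\bf Coaisles which are left orthogonal classes.}
Let $R$, $\Vcal$ and $\Wcal$ be as in Theorem~\ref{T4}. Represent each $W\in\Wcal$ by a dg-injective complex. Then $\Hom_{\Der(R)}(Y,W)\simeq\Ext^1(Y,W[-1])$, where $\Ext$ is taken in the category of complexes. By Eklof's lemma, $\Vcal$ is closed under transfinite extensions of complexes.

For a quotient ring $S$ of $R$, let $\Vcal_S$ be the class of complexes of $S$-modules which lie in $\Vcal$. If $Z\in\Vcal_S$ and $M$ is an $S$-module, then $\RHom_S(M,Z)\in\Vcal$. Indeed, a free resolution of $M$ presents it as a Milnor limit of finite extensions of products of the objects $Z[-i]$, $i\geq0$.

The following counting argument adapts those used for cotilting modules by Bazzoni \cite{B} and \v{S}\v{t}ov\'{i}\v{c}ek \cite{St}. The complex $L$ in its proof is a tree module as in \v{S}aroch \cite{Sa}.
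\end{A}

\begin{lem}\label{L:tree}
If all direct limits of complexes from $\Vcal_S$ lie in $\Vcal[1]$, then they lie in $\Vcal$.
\end{lem}

\begin{proof}
By \cite[Corollary 1.7]{AR}, it suffices to treat $Z=\varinjlim_{\alpha<\mu}Z_\alpha$ for an infinite regular cardinal $\mu$. Let $W\in\Wcal$. Choose a strong limit cardinal $\lambda$ of cofinality $\mu$, larger than $\mu$, $|W|$ and all $|Z_\alpha|$. Then $\lambda^{<\mu}=\lambda$ and $\lambda^\mu=2^\lambda$. Put
$$P=\prod_{\beta<\mu}\ \prod_{\tau\colon\beta\to\lambda}Z_\beta\ \in\Vcal_S.$$
For $\nu\colon\mu\to\lambda$ and $\alpha<\mu$, define $j_{\nu\alpha}\colon Z_\alpha\to P$ as follows. Its component at $\nu|_\beta$ is the transition map $z_{\alpha\beta}\colon Z_\alpha\to Z_\beta$ for $\beta\geq\alpha$, and its other components are zero. Let $L$ be the sum of the images of the $j_{\nu\alpha}$. Let $D\subseteq L$ be the sum of the images of the differences $j_{\nu\alpha}-j_{\nu\beta}z_{\alpha\beta}$, $\alpha<\beta$. Such a difference depends only on $\alpha$ and $\nu|_\beta$, so $|D|\leq\lambda$. Each element of $D$ vanishes at all sufficiently long $\tau$, and distinct $\nu$ eventually have distinct restrictions. Hence $L/D\simeq Z^{(2^\lambda)}$.

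Let $F$ be a finite set of maps $\mu\to\lambda$. Let $G\subseteq\mu$ be a non-empty finite set which contains, for all distinct $\nu,\nu'\in F$, the least $\alpha$ with $\nu|_\alpha\neq\nu'|_\alpha$. Let $L_{F,G}$ be the sum of the images of the $j_{\nu\alpha}$ with $\nu\in F$ and $\alpha\in G$. It is generated by the differences for consecutive $\alpha<\beta$ in $G$, together with the $j_{\nu\alpha}$ for $\alpha=\max G$. Each of these maps is determined by $\nu|_\alpha$. So the projection of $P$ onto the factors indexed by these $\nu|_\alpha$ restricts to an isomorphism on $L_{F,G}$.

It follows that $P/L_{F,G}$ is the product of the remaining factors, and so it lies in $\Vcal_S$. As $L$ is the directed union of the $L_{F,G}$, the hypothesis gives $(P/L)[-1]\in\Vcal$, and hence $L\in\Vcal$. The map
$$\Hom(D[1],W)\to\Hom(L/D,W)\simeq\Hom(Z,W)^{2^\lambda}$$
is therefore surjective. Its source has at most $\lambda^\lambda=2^\lambda$ elements, which forces $\Hom(Z,W)=0$.
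\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
As $R$ satisfies (STC), it suffices to show that $\Vcal_S$ is closed under direct limits for each quotient $S$ of $R$. By noetherian induction, we assume this for all proper quotients of $S\neq0$. Let $Z=\varinjlim Z_i$ with $Z_i\in\Vcal_S$. Using functorial resolutions over $S$, we may take the $Z_i$ to be all dg-injective, or all dg-projective.

Suppose that $S$ has a zero divisor $a\neq0$, and take the $Z_i$ dg-injective. In the exact sequences
$$0\to\Hom_S(S/aS,Z_i)\to Z_i\to\Hom_S(aS,Z_i)\to0,$$
the outer terms lie in $\Vcal$ and are complexes over the proper quotients $S/aS$ and $S/\Ann(a)$. Passing to the limit gives $Z\in\Vcal$.

Now let $S$ be a domain with fraction field $Q$, and take the $Z_i$ dg-projective. For $0\neq g\in S$, the complex $(Z_i/gZ_i)[-1]$ is the cocone of $g\colon Z_i\to Z_i$, so it lies in $\Vcal_{S/gS}$. By induction, $(Z/gZ)[-1]$ and all its localizations lie in $\Vcal$. Invert the non-zero elements of $S$ one at a time along a well-ordering, and refine each step by the powers of the element being inverted. This exhibits $(Z\otimes_SQ)/Z$ as a transfinite extension of localizations of the complexes $Z/gZ$. Hence
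\begin{equation}\label{E2}\tag{$**$}
\bigl((Z\otimes_SQ)/Z\bigr)[-1]\in\Vcal.
\end{equation}
The same holds for each $Z_i$ in place of $Z$, and so $Z_i\otimes_SQ\in\Vcal[1]$. A complex of $Q$-vector spaces lies in $\Vcal[1]$ if and only if $Q[-n]\in\Vcal[1]$ whenever its $n$th cohomology is non-zero. This condition passes to direct limits, so $Z\otimes_SQ\in\Vcal[1]$. Together with \eqref{E2}, this gives $Z\in\Vcal[1]$. The direct system was arbitrary, and Lemma~\ref{L:tree} completes the proof.
\end{proof}

\begin{A}{\bf Cosilting objects.}
An object $C$ of $\Der(R)$ is \EMP{cosilting} if the left orthogonals of $\{C[i]\mid i\leq0\}$ and of $\{C[i]\mid i>0\}$ form a t-structure. It is \EMP{of cofinite type} if this t-structure is compactly generated, and then it is pure-injective, see \cite[A.8]{HN}. Theorem~\ref{T4} with $\Wcal=\{C[i]\mid i>0\}$ gives the following.
\end{A}

\begin{cor}
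Every cosilting object in the derived category of a commutative noetherian ring is of cofinite type, and hence pure-injective.
\end{cor}

\end{document}
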